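\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\def\F{{\mathbb F}}\def\K{{\mathbb K}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\bG{{\mathbf G}}\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cN{{\mathcal N}}
\def\hi{{\hat\imath}}\def\hj{{\hat\jmath}}
\def\tW{{\widetilde W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Three-term models of Chevalley groups\\[0.4cm]
\large\bf Thick and thin geometries over $\F_1$ in all Dynkin types}
\author{Claude}
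\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe a model over $\F_1$ of every simply connected Chevalley group that is read off from the Cartan matrix. Its coordinates are the generalized minors. Its only equations are the three-term identities of Fomin and Zelevinsky, which generalize Dodgson's condensation rule. We prove that, over any field, the solutions whose support satisfies an exchange axiom are exactly the elements of the group, provided that there is no factor of type $G_2$. For $G_2$ this is false, and triality provides a substitute.

Over the Krasner hyperfield, the solutions are combinatorial objects that we call \emph{Coxeter bimatroids}. Their columns are exactly the Coxeter matroids, and the thinnest of them form the Weyl group. As an application, Tutte's characterization of regular matroids extends to all Dynkin types other than $G_2$.
\end{abstract}

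{\footnotesize\tableofcontents}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Tits observed in \cite{Tits} that a Weyl group and its Coxeter complex behave like a Chevalley group and its building over a field with one element. Lorscheid made this precise in the language of blueprints (see \cite{L12}). The Tits-Weyl models of that paper depend on a linear representation and are found case by case. The paper asks for a systematic construction and for a canonical model, and it calls for a theory that contains both thick and thin geometries.

In type $A$, such a theory has since come from matroids. The Pl\"ucker relations define $\F_1$-models of Grassmannians and flag varieties, whose points over the Krasner hyperfield $\K=\{0,1\}$ are matroids and flag matroids (see \cite{BL21}, \cite{JL}). Lorscheid and Thas used them to place the building and the Coxeter complex of $\SL_n$ in a single geometry, and they proposed the extension to other Dynkin types as a problem (see \cite{LT}). Beyond type $A$, there are theories for spinor varieties (\cite{JK}) and Lagrangian Grassmannians (\cite{Kim}), and there are equations for the strong Coxeter matroids of minuscule type (\cite{CDFS}). In general, a fundamental representation has weights that are not extremal. Their coordinates enter the Pl\"ucker relations, but a Coxeter matroid does not see them.

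We show that this obstacle disappears if one works with the group instead of its flag varieties. The extremal coordinates and one family of three-term relations suffice, even for $F_4$ and $E_8$.

\subsubsection*{A first heuristic}

The model of $\SL_2$ in \cite{L12} is defined by the relation $T_1T_4=T_2T_3+1$. Its seven points are the possible zero patterns of an invertible $2\times2$-matrix. The two patterns with the most zeros form the Weyl group.

The same relation is present in $\SL_n$, as the Desnanot--Jacobi identity behind Dodgson's method of condensation. It says that the minors of a matrix satisfy
\[
 \Delta_{Ai,Bk}\,\Delta_{Aj,Bl} \ = \ \Delta_{Aj,Bk}\,\Delta_{Ai,Bl} \ + \ \Delta_{A,B}\,\Delta_{Aij,Bkl}
\]
for $i<j$ and $k<l$. One can thus hope to forget the matrix and to describe $\SL_n$ by these relations, together with a combinatorial rule for the set of non-vanishing minors.

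\subsubsection*{Three-term models}

Let $G$ be a simply connected Chevalley group with Weyl group $W$, simple reflections $s_i$, fundamental weights $\omega_i$ and Cartan matrix $(a_{ij})$. There is a generalized minor $\Delta_{\gamma,\gamma'}\in\Z[G]$ for any two weights $\gamma,\gamma'$ in the same orbit $W\omega_i$. By \cite[Thm.\ 1.17]{FZ99}, the values $D_{\gamma,\gamma'}=\Delta_{\gamma,\gamma'}(g)$ satisfy
\begin{equation}\label{C}\tag{C}
 D_{u\omega_i,v\omega_i}\,D_{us_i\omega_i,vs_i\omega_i} \ = \ D_{us_i\omega_i,v\omega_i}\,D_{u\omega_i,vs_i\omega_i} \ + \ \prod_{j\neq i}D_{u\omega_j,v\omega_j}^{-a_{ji}}
\end{equation}
for all $u,v\in W$ with $us_i>u$ and $vs_i>v$. These relations involve neither signs nor structure constants, so they define a blueprint over $\F_1$.

The combinatorial rule is the following. A \emph{Coxeter bimatroid} is a map $\delta:W\times W\to W$ that obeys the same rules as the relative position of the chambers in two apartments of a building (Definition \ref{df:bim}). It has a \emph{support}, which is a set of pairs $(\gamma,\gamma')$. For $\SL_2$, there are exactly seven Coxeter bimatroids.

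A \emph{solution} over a ring $k$ is a family $(D_{\gamma,\gamma'})$ in $k^\times\cup\{0\}$ that satisfies \eqref{C} and whose non-zero entries form the support of a Coxeter bimatroid. We denote the set of solutions by $\bG(k)$. The set $\bG(\K)$ is defined in the same way, where a relation holds in $\K$ unless exactly one of its three terms is non-zero.

\subsubsection*{Results and applications}

\begin{center}\textit{The group is determined by the three-term relations}\end{center}

\begin{thmA}
Assume that $G$ has no simple factor of type $G_2$. For every non-zero commutative ring $k$, the generalized minors define a bijection
\[
 \{\, g\in G(k)\mid \text{every generalized minor of $g$ is a unit or zero}\,\} \ \longrightarrow \ \bG(k).
\]
In particular, $G(k)=\bG(k)$ for every field $k$.
\end{thmA}

The hypothesis is necessary: for $G_2$, the map fails to be surjective over every field of characteristic different from $2$. However, the elements of $G_2(k)$ for a field $k$ are the triality-invariant solutions of type $D_4$. Both facts are proven in Appendix \ref{app}.

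\begin{center}\textit{Thick and thin geometries}\end{center}

By Theorem A, the points over a field describe pairs of apartments in the thick building. The next result describes the opposite end.

\begin{thmB}
Let $G$ be of any type.
\begin{enumerate}[\rm(i)]
 \item The set $\bG(\K)$ is the set of all Coxeter bimatroids.
 \item The columns of Coxeter bimatroids are exactly the Coxeter matroids in $W$.
 \item Every Coxeter bimatroid has at least $|W|$ opposite pairs. Those with exactly $|W|$ opposite pairs, which we call \emph{thin}, are the maps $\delta_w(u,v)=u^{-1}wv$ for $w\in W$.
 \item If $G$ has no factor of type $G_2$, then the thin solutions in $\bG(k)$ are the elements $\bar wt$ with $w\in W$ and $t\in T(k)$, where $T$ is the maximal torus. For $k=\Z$, they form Tits' extended Weyl group.
\end{enumerate}
\end{thmB}

\begin{center}\textit{Total unimodularity}\end{center}

A Coxeter bimatroid is \emph{realizable} over a field $k$ if its support is the set of non-vanishing generalized minors of an element of $G(k)$.

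\begin{thmC}
Assume that $G$ has no factor of type $G_2$. For a Coxeter bimatroid $\delta$, the following are equivalent.
\begin{enumerate}[\rm(i)]
 \item It is realizable over every field.
 \item It is realizable over $\F_2$ and over a field in which $-1$ is not a square, such as $\F_3$ or $\R$.
 \item It is realized by an element of $G(\Z)$ whose generalized minors all lie in $\{0,\pm1\}$.
\end{enumerate}
Moreover, $\delta$ is realizable over both $\F_3$ and $\F_4$ if and only if it is realized by an element of $G(\Z[e^{\pi i/3}])$ whose non-zero generalized minors are sixth roots of unity.
\end{thmC}

In type $A$, these are theorems of Tutte (\cite{Tutte}) and Whittle (\cite{Whittle}). Results of this kind for principal minors and Pfaffians appear in \cite{Geelen} and \cite{JK}.

\subsubsection*{Remarks and open problems}

In type $A$, Theorem A is a variant of the classical fact that the three-term Pl\"ucker relations suffice for a vector whose support is a matroid (cf.\ \cite{BB}). Bimatroids were introduced by Kung and Schrijver (\cite{Kung}, \cite{Schrijver}); see \cite{GSch} for versions with coefficients. Our axioms combine the matroid maps of \cite{BGW} with the codistance of a twin building. The use of a simply connected complex of opposite pairs recalls the proof of the Curtis--Tits theorem in \cite{AM}. The passage from three-term relations to Theorem C follows the method of \cite{PvZ} and \cite{BL21}. That generalized minors generate $\mathbb C[G]$ outside type $F_4$ is shown in \cite{Oya}. We neither use this, nor are we aware of an earlier converse to the identity \eqref{C} for general $G$.

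Two limitations should be kept in mind. First, as for weak matroids, the support condition is a condition on points and not an equation. It cannot be dropped (see Appendix \ref{app}). Second, we do not descend the multiplication of $G$ to $\F_1$. So $\bG$ is a canonical model in the sense of the moduli of matroids, but we do not claim that it is a Tits monoid in the sense of \cite{L12} or a crowd in the sense of \cite{LT}. The following questions remain.
\begin{itemize}
 \item Is there a natural crowd law on $\bG$ in all types?
 \item Which obstructions characterize the Coxeter bimatroids that are realizable over every field?
 \item Which relations have to be added to \eqref{C} in type $G_2$?
\end{itemize}

\subsubsection*{Content overview}

Section \ref{sec:back} introduces Coxeter bimatroids and a convexity property that is used throughout. In Section \ref{sec:opp}, we prove that the opposition complex of a Coxeter bimatroid is simply connected in rank at least $3$. Section \ref{sec:main} contains the proof of Theorem A by induction on the rank: a solution defines a local system of $G(k)$-torsors on the opposition complex, and a global section glues to a pair of apartments. Theorems B and C are proven in Section \ref{sec:appl}. Appendix \ref{app} contains the counterexamples.

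\section{Background on minors and bimatroids}\label{sec:back}

In this section, we fix our notation and establish the elementary properties of Coxeter bimatroids and of solutions.

\subsection{Notations and conventions}

All rings are commutative and non-zero. Let $G$ be a pinned split simply connected semisimple group scheme over $\Z$, with opposite Borel subgroups $B=TU$ and $B^-=TU^-$ and root subgroups $x_\beta$. The simple roots $\alpha_i=\sum_ja_{ji}\omega_j$ are indexed by a set $I$ with $n$ elements. For $J\subset I$, we write $W_J$ for the parabolic subgroup of $W$ and $G_J$ for the derived group of the standard Levi subgroup. The group $G_J$ is simply connected. We put $\hi=I\setminus\{i\}$.

Let $\bar s_i$ be the image of $\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ in $G_{\{i\}}$, and define $\bar w$ by means of a reduced word for $w$. The $\bar s_i$ generate the extended Weyl group $\tW$, which is an extension of $W$ by $T(\Z)$.

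Let $\Delta_i\in\Z[G]$ be the function with $\Delta_i(\nu^-t\nu)=\omega_i(t)$ for $\nu^-\in U^-$, $t\in T$ and $\nu\in U$. The generalized minors are
\[
 \Delta_{u\omega_i,v\omega_i}(g)=\Delta_i(\bar u^{-1}g\bar v).
\]
We use the following standard facts (cf.\ \cite{FZ99} and \cite{Conrad}). The function $\Delta_i$ is invariant under left and right multiplication by $G_\hi$, and $\Delta_i(\bar w)=0$ for $w\notin W_\hi$. The multiplication $U^-\times T\times U\to G$ is an isomorphism onto the open subscheme where all $\Delta_i$ are invertible.

The group $W$ acts on a Euclidean space $E$ of dimension $n$ with closed dominant chamber $C$. The \emph{Coxeter complex} $\Sigma$ is the poset of cosets $\sigma=uW_J$ with $J\neq I$, which we call \emph{simplices}. It triangulates the unit sphere of $E$. A \emph{chamber} is an element $u\in W$, identified with the cone $uC$. A \emph{panel} is a coset $\{u,us_i\}$, identified with $uC\cap us_iC$. The chambers that contain a given non-zero vector form a simplex. For a simplex $\sigma$, we put
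\[
 U_\sigma=\bigcap_{u\in\sigma}\bar uU\bar u^{-1}\qquad\text{and}\qquad U^-_\sigma=\bigcap_{u\in\sigma}\bar uU^-\bar u^{-1}.
\]
These are the unipotent radicals of two opposite parabolic subgroups.

\subsection{Coxeter bimatroids}

\begin{df}\label{df:bim}
A \emph{Coxeter bimatroid} is a map $\delta:W\times W\to W$ such that the following holds for all $u,v\in W$ and all simple reflections $s$, where $w=\delta(u,v)$.
\begin{enumerate}[(B1)]
 \item We have $\delta(us,v)\in\{w,sw\}$, and $\delta(us,v)=sw$ if $sw<w$.
 \item We have $\delta(u,vs)\in\{w,ws\}$, and $\delta(u,vs)=ws$ if $ws<w$.
\end{enumerate}
A pair $(u,v)$ is \emph{opposite} if $\delta(u,v)=e$. The \emph{column} of $v$ is the set of all $u$ opposite to $v$, and \emph{rows} are defined likewise. The \emph{support} of $\delta$ is the set of all $(u\omega_i,v\omega_i)$ with $\delta(u,v)\in W_\hi$.
\end{df}

The axioms are symmetric under the transposition $\delta(u,v)\mapsto\delta(v,u)^{-1}$. They imply that
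\begin{equation}\label{eq:coset}
 \delta(uW_J\times vW_{J'})\ \subset\ W_J\,\delta(u,v)\,W_{J'}.
\end{equation}
If $\delta(u,v)=w_1w_2$ with $\ell(w_1w_2)=\ell(w_1)+\ell(w_2)$, then removing one descent at a time gives
\begin{equation}\label{eq:peel}
 \delta(uw_1,v)=w_2,\qquad \delta(u,vw_2^{-1})=w_1,\qquad \delta(uw_1,vw_2^{-1})=e.
\end{equation}
So the column of $v$ is $\{u\delta(u,v)\mid u\in W\}$, and every element of the support is of the form $(u\omega_i,v\omega_i)$ for an opposite pair $(u,v)$.

We put $\tau_{u,v}=u\,\delta(u,v)\,v^{-1}$. By \eqref{eq:coset}, the vector $\tau_{u,v}\xi'$ is the same for all chambers $v$ that contain $\xi'$. For $\xi\in uC$ and $\xi'\in vC$, we can therefore define
\[
 M(\xi')=\{\tau_{u',v}\,\xi'\mid u'\in W\}\qquad\text{and}\qquad M'(\xi)=\{\tau_{u,v'}^{-1}\,\xi\mid v'\in W\}.
\]

\begin{lemma}\label{lem:convex}
For $\xi\in uC$ and $\xi'\in vC$, we have
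\[
 \ip{\xi}{\tau_{u,v}\xi'}\ =\ \max_{x\in M(\xi')}\ip\xi x\ =\ \max_{x'\in M'(\xi)}\ip{x'}{\xi'}.
\]
This defines a continuous function $F(\xi,\xi')$ on $E\times E$.
\end{lemma}

\begin{proof}
Write $\xi'=v\lambda$ and $x_u=u\delta(u,v)\lambda$. If $\delta(us_i,v)=s_i\delta(u,v)$, then $x_{us_i}=x_u$. Otherwise $s_i\delta(u,v)>\delta(u,v)$, and
\[
 x_u-x_{us_i}=\ip{\delta(u,v)\lambda}{\alpha_i^\vee}\,u\alpha_i
\]
is a non-negative multiple of $u\alpha_i$. The roots that occur in this way along a minimal gallery from $u$ to $u'$ are non-negative on $uC$. Hence $\ip\xi{x_u-x_{u'}}\geq0$. The second equality follows by transposition.
\end{proof}

Let $\rho$ be a regular dominant vector. Following Gelfand and Serganova, a non-empty subset $M\subset W$ is a \emph{Coxeter matroid} if every edge of the convex hull of $M\rho$ is parallel to a root (see \cite[Ch.\ 6]{BGW}). Equivalently, every chamber lies in the normal cone of a vertex. Since all vertices have the same length, the two ends of an edge differ by a reflection.

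\begin{cor}\label{cor:col}
Every column of a Coxeter bimatroid is a Coxeter matroid, and no column has exactly three elements. A Coxeter bimatroid is determined by its support.
\end{cor}

\begin{proof}
Lemma \ref{lem:convex} with $\xi'=v\rho$ shows that the column of $v$ is a Coxeter matroid and that it determines $\delta(\,\cdot\,,v)$. The support determines the columns. Three vertices would span a triangle, but a product of three reflections is not the identity.
\end{proof}

\subsection{Solutions}

\begin{lemma}\label{lem:easy}
If all generalized minors of $g\in G(k)$ are units or zero, then they form a solution.
\end{lemma}

\begin{proof}
The relations \eqref{C} hold in $\Z[G]\subset\mathbb C[G]$. To determine the support, we reduce modulo a maximal ideal and assume that $k$ is a field. Define $\delta$ by the Birkhoff decomposition $\bar u^{-1}g\bar v\in U^-\delta(u,v)B$. The rule $sU^-wB\subset U^-wB\cup U^-swB$, in which only the second cell occurs if $sw<w$, gives (B1). Its mirror image gives (B2). Finally, $\Delta_i$ is non-zero on $U^-wB$ if $w\in W_\hi$ and vanishes there otherwise.
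\end{proof}

It is convenient to index a solution $D$ by $\tW$. For $m=\bar ut$ and $m'=\bar vt'$ with $t,t'\in T(\Z)$, we put $D_i(m,m')=\omega_i(tt')D_{u\omega_i,v\omega_i}$. If $D$ comes from $g$, this equals $\Delta_i(m^{-1}gm')$. For any $D$, it does not change when $m$ or $m'$ is multiplied on the right by $\bar s_j$ with $j\neq i$, since $\bar s_j$ fixes a highest weight vector of weight $\omega_i$. The relations \eqref{C} are equivalent to
\begin{equation}\label{C2}
 D_i(m,m')\,D_i(m\bar s_i,m'\bar s_i)-D_i(m\bar s_i,m')\,D_i(m,m'\bar s_i)\ =\ \prod_{j\neq i}D_j(m,m')^{-a_{ji}}
\end{equation}
for all $m,m'\in\tW$. Indeed, \eqref{C2} is invariant under right multiplication of $m$ or $m'$ by $T(\Z)$, because
\begin{equation}\label{eq:wt}
 \omega_i+s_i\omega_i=-\sum_{j\neq i}a_{ji}\omega_j,
\end{equation}
and it is invariant under right multiplication by $\bar s_i$, because $\omega_i(\bar s_i^2)=-1$.

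\section{The opposition complex}\label{sec:opp}

In this section, we prove the topological result behind Theorem A. We fix a Coxeter bimatroid $\delta$ and assume that $n\geq2$.

\subsection{Definition and statement}

\begin{df}
The \emph{opposition complex} $\cO$ of $\delta$ is the set of pairs $\Xi=(uW_J,vW_J)$ with $J\neq I$ and $\delta(u,v)\in W_J$, ordered by inclusion. A \emph{local system} on $\cO$ consists of sets $\cP_\Xi$ and bijections $\cP_\Xi\to\cP_{\Xi_1}$ for $\Xi_1\subset\Xi$ that are compatible with composition.
\end{df}

The minimal elements of $\cO$ are the opposite pairs.

\begin{thm}\label{thm:sc}
The poset $\cO$ is connected. If $n\geq3$, then it is simply connected, i.e.\ every element of a stalk of a local system on $\cO$ extends to a global section.
\end{thm}

For $u,v\in W$, we define order-preserving embeddings $\varphi_v,\psi_u:\Sigma\to\cO$ by
\begin{align*}
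 \varphi_v(u'W_J)&=\bigl(u'W_J,\ v\,\delta(u',v)^{-1}W_J\bigr),\\
 \psi_u(v'W_J)&=\bigl(u\,\delta(u,v')W_J,\ v'W_J\bigr).
\end{align*}
They are well defined by \eqref{eq:coset} and \eqref{eq:peel}. If $\Xi=(\sigma,\sigma')$ lies in $\cO$, then
\begin{equation}\label{eq:cover}
 \varphi_v(\sigma)=\Xi=\psi_u(\sigma')\qquad\text{for all }u\in\sigma\text{ and }v\in\sigma'.
\end{equation}
So the connected posets $\varphi_v(\Sigma)$ cover $\cO$. Each of them meets each $\psi_u(\Sigma)$, namely in the opposite pair $(u\delta(u,v),v)$. This shows that $\cO$ is connected.

For the rest of this section, let $n\geq3$ and let $\cP$ be a local system. Let $A_v$ and $B_u$ be the sets of sections of $\cP$ over $\varphi_v(\Sigma)$ and $\psi_u(\Sigma)$, respectively. Since $\Sigma$ is simply connected, such a section exists and is unique once its value at one point is prescribed.

\begin{lemma}\label{lem:kappa}
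There are bijections $\kappa_{u,v}:A_v\to B_u$ such that every $f\in A_v$ agrees with $\kappa_{u,v}(f)$ at $\varphi_v(\sigma)$ for all simplices $\sigma\ni u$, and at $\psi_u(\sigma')$ for all simplices $\sigma'\ni v$.
\end{lemma}

\begin{proof}
Choose a reduced word $\delta(u,v)=t_1\dotsm t_l$ and put $u_j=ut_1\dotsm t_j$ and $v_j=vt_l\dotsm t_{j+1}$. By \eqref{eq:peel}, we have $\varphi_v(u_j)=(u_j,v_j)=\psi_u(v_j)$. Consequently, $\varphi_v(\{u_{j-1},u_j\})=\psi_u(\{v_{j-1},v_j\})$. Thus the two images share a path from $(u,v_0)$ to $(u_l,v)$. Let $\kappa_{u,v}$ match the sections that agree along this path. The points $\varphi_v(\sigma)$ and $\psi_u(\sigma')$ of the lemma contain an end of the path, and they lie in both images by \eqref{eq:cover}.
\end{proof}

\subsection{Flat squares}

A \emph{square} is a pair of panels $p=\{u,u'\}$ and $q=\{v,v'\}$. We call it \emph{flat} if
\[
 \kappa_{u,v'}^{-1}\,\kappa_{u,v}\ =\ \kappa_{u',v'}^{-1}\,\kappa_{u',v}.
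\]
This is equivalent to $\kappa_{u',v}\kappa_{u,v}^{-1}=\kappa_{u',v'}\kappa_{u,v'}^{-1}$, so flatness is symmetric under transposition.

We call $\kappa_{u,v'}^{-1}\kappa_{u,v}$ the \emph{$q$-colour} of $u$. Let $\xi'$ be a non-zero vector in $q$, and let $\sigma'$ be the simplex of chambers that contain $\xi'$. By Lemma \ref{lem:kappa}, the $q$-colour of $u$ is the bijection $A_v\to A_{v'}$ that matches the values at $\psi_u(\sigma')$. This point of $\cO$ is determined by the vector $\tau_{u,v}\xi'$. Therefore
\begin{equation}\label{eq:colour}
 \text{the $q$-colour of $u$ depends only on }\tau_{u,v}\xi'\in M(\xi').
\end{equation}
In this way, the $q$-colour becomes a colouring of $M(\xi')$.

\begin{prop}\label{prop:flat}
Every square is flat.
\end{prop}

\begin{proof}
Let $\cN$ be the compact set of all pairs of unit vectors that lie in $p\times q$ for some non-flat square $(p,q)$. Assume that $\cN\neq\emptyset$. Let $\mu=F(\xi,\xi')$ be the maximum of $F$ on $\cN$, attained in the non-flat square $(p,q)$. Put
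\[
 X=\{x\in M(\xi')\mid\ip\xi x=\mu\}.
\]
By Lemma \ref{lem:convex}, the set $X$ contains $\tau_{u,v}\xi'$ for all chambers $u\ni\xi$ and $v\ni\xi'$. Thus it contains two vectors of different $q$-colours. All vectors in $M(\xi')$ have length $1$, so $\mu<1$.

\emph{Step 1: $X$ consists of two vectors with sum $2\mu\xi$.}
Among all pairs in $M(\xi')$ of different $q$-colours, let $x_1,x_2$ have the largest inner product, and put $m=(x_1+x_2)/2$. Any third vector $x\in M(\xi')$ differs in colour from one of them, say from $x_1$. Then $\ip x{x_1}\leq\ip{x_1}{x_2}$ and $\ip x{x_2}<1$, and hence
\begin{equation}\label{eq:mid}
 \ip xm\ <\ \tfrac12\bigl(\ip{x_1}{x_2}+1\bigr)\ =\ |m|^2.
\end{equation}
Let $\zeta=m/|m|$. If $m=0$, then there is no third vector by \eqref{eq:mid}, and we let $\zeta$ be any unit vector orthogonal to $x_1$. In both cases, $\ip\zeta{\,\cdot\,}$ attains its maximum $|m|$ on $M(\xi')$ exactly at $x_1$ and $x_2$. For small $\epsilon>0$, a chamber $u$ that contains $\zeta+\epsilon x_j$ contains $\zeta$ and satisfies $\tau_{u,v}\xi'=x_j$. So both colours occur among the chambers that contain $\zeta$, and some panel through $\zeta$ forms a non-flat square with $q$. This shows that $|m|\leq\mu$.

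If $x_3,x_4\in X$ have different colours, then
\[
 2\mu\ =\ \ip\xi{x_3+x_4}\ \leq\ |x_3+x_4|\ \leq\ 2|m|\ \leq\ 2\mu.
\]
Hence $x_3+x_4=2\mu\xi$, and we could have chosen $x_3,x_4$ as $x_1,x_2$. With this choice, \eqref{eq:mid} shows that $X=\{x_1,x_2\}$.

By transposition, the set $X'$ of vectors in $M'(\xi)$ at which $\ip{\,\cdot\,}{\xi'}$ is maximal consists of two vectors $x_1',x_2'$ with sum $2\mu\xi'$. Let $H=(x_1-x_2)^\perp$ and $H'=(x_1'-x_2')^\perp$.

\emph{Step 2: all pairs of unit vectors in $H\times H'$ close to $(\xi,\xi')$ lie in $\cN$.}
By Lemma \ref{lem:convex}, a chamber $u\ni\xi$ lies on one side of $H$, and this side decides whether $\tau_{u,v}\xi'$ is $x_1$ or $x_2$. Thus $p\subset H$, so $H$ is a wall. By \eqref{eq:colour}, the square $(p_1,q)$ is non-flat for every panel $p_1\subset H$ through $\xi$. The transposed argument, applied to $(p_1,q)$, shows that $H'$ is a wall and that $(p_1,q_1)$ is non-flat for every panel $q_1\subset H'$ through $\xi'$. These panels cover neighbourhoods of $\xi$ in $H$ and of $\xi'$ in $H'$.

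\emph{Step 3: the contradiction.}
Since $n\geq3$, there is a unit vector $\eta'$ orthogonal to the plane $\Pi'$ spanned by $\xi'$ and $x_1'-x_2'$. Choose a chamber $v$ that contains $\xi'+\epsilon\eta'$ for all small $\epsilon\geq0$ and a chamber $u\ni\xi$, and put $\tau=\tau_{u,v}$. Then $\tau\xi'\in X$ and $\tau^{-1}\xi\in X'$. By Step 1, the plane $\Pi'$ is spanned by $\xi'$ and $\tau^{-1}\xi$, and the plane $\Pi$ spanned by $\xi$ and $x_1-x_2$ is spanned by $\xi$ and $\tau\xi'$. Thus $\tau\Pi'=\Pi$, and $\eta=\tau\eta'$ is orthogonal to $\Pi$. In particular, $\eta\in H$ and $\eta'\in H'$. Lemma \ref{lem:convex} gives
\[
 F(\xi+\epsilon\eta,\ \xi'+\epsilon\eta')\ \geq\ \ip{\xi+\epsilon\eta}{\tau\xi'+\epsilon\eta}\ =\ \mu+\epsilon^2.
\]
After normalizing both vectors, we obtain by Step 2 a point of $\cN$ at which $F$ is at least $(\mu+\epsilon^2)/(1+\epsilon^2)$. This exceeds $\mu$, because $\mu<1$.
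\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
By Proposition \ref{prop:flat}, the bijection $\kappa_{u,v'}^{-1}\kappa_{u,v}$ is independent of $u$ for adjacent $v,v'$, and hence for all $v,v'$. So any one section in some $A_{v_0}$ extends to families $f_v\in A_v$ and $f'_u\in B_u$ with $\kappa_{u,v}(f_v)=f'_u$ for all $u$ and $v$.

Let $\Xi=(\sigma,\sigma')\in\cO$. By \eqref{eq:cover} and Lemma \ref{lem:kappa}, all $f_v$ with $v\in\sigma'$ and all $f_u'$ with $u\in\sigma$ have the same value at $\Xi$. These values form a global section, since any two comparable elements of $\cO$ lie in a common $\varphi_v(\Sigma)$.
\end{proof}

\section{Solutions are group elements}\label{sec:main}

In this section, we prove Theorem A. The map is well defined by Lemma \ref{lem:easy}. We fix a solution $D\in\bG(k)$ with Coxeter bimatroid $\delta$, and we have to show that $D$ comes from a unique element of $G(k)$.

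For $n\leq1$, this is the definition of $\SL_2$ or of the trivial group. So let $n\geq2$, and assume by induction that Theorem A holds for $G_J$ whenever $J\neq I$. Note that $G_J$ has no factor of type $G_2$.

\subsection{The local system of realizations}

We say that $g\in G(k)$ \emph{realizes $D$ on} $\Xi=(\sigma,\sigma')\in\cO$ if $\Delta_{u\omega_i,v\omega_i}(g)=D_{u\omega_i,v\omega_i}$ for all $u\in\sigma$, $v\in\sigma'$ and $i\in I$.

\begin{lemma}\label{lem:local}
There is an element $g_\Xi$ such that the elements that realize $D$ on $\Xi$ are exactly the products $\nu^-g_\Xi\,\nu$ with $\nu^-\in U_\sigma^-(k)$ and $\nu\in U_{\sigma'}(k)$. The factors $\nu^-$ and $\nu$ are unique.
\end{lemma}

\begin{proof}
Write $\Xi=(uW_J,vW_J)$ with $(u,v)$ opposite, and let $m,m'$ range through the extended Weyl group of $G_J$. For $j\notin J$, the value $D_j(\bar um,\bar vm')$ is a unit $d_j$ that does not depend on $m$ and $m'$. Let $t\in T(k)$ satisfy $\omega_j(t)=d_j$ for $j\notin J$ and $\omega_j(t)=1$ for $j\in J$. By \eqref{C2} and \eqref{eq:wt}, the values
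\[
 D_i(\bar um,\bar vm')\,/\,(m'\omega_i)(t)\qquad(i\in J)
\]
satisfy the relations for $G_J$. Their support is that of the Coxeter bimatroid $(w,w')\mapsto\delta(uw,vw')$ on $W_J$. So they are the minors of a unique $h\in G_J(k)$.

If $g$ realizes $D$ on $\Xi$, then all $\Delta_i(\bar u^{-1}g\bar v)$ are units. Hence $\bar u^{-1}g\bar v$ is uniquely a product $\nu_1^-h_1t_1\nu_1$, where $\nu_1^-$ and $\nu_1$ lie in the unipotent radicals of the standard parabolic subgroups of type $J$, where $h_1\in G_J(k)$, and where $\omega_j(t_1)=1$ for $j\in J$. For any such product, we have
\[
 \Delta_i(m^{-1}\nu_1^-h_1t_1\nu_1m')=\Delta_i(m^{-1}h_1m')\cdot(m'\omega_i)(t_1).
\]
So it realizes $D$ on $\Xi$ if and only if $t_1=t$ and $h_1=h$. We put $g_\Xi=\bar u\,ht\,\bar v^{-1}$.
\end{proof}

We define
\[
 \cP_\Xi\ =\ \bigl\{\,(aU_\sigma^-(k),\ bU_{\sigma'}(k))\ \big|\ a,b\in G(k)\text{ and }a^{-1}b\text{ realizes $D$ on }\Xi\,\bigr\}.
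\]
By Lemma \ref{lem:local}, left multiplication by $G(k)$ is simply transitive on $\cP_\Xi$. For $\Xi_1\subset\Xi$, passing to the larger cosets is an equivariant map $\cP_\Xi\to\cP_{\Xi_1}$, and hence a bijection. Thus $\cP$ is a local system on $\cO$.

\begin{cor}\label{cor:unique}
At most one element of $G(k)$ has the generalized minors $D$.
\end{cor}

\begin{proof}
Such an element $g$ defines the global section $\Xi\mapsto(U_\sigma^-(k),gU_{\sigma'}(k))$. Since $\cO$ is connected, the sections of two such elements $g$ and $g'$ differ by a single $z\in G(k)$. Every chamber occurs on either side of an opposite pair. So $z\in U_u^-(k)$ for all $u$, which gives $z=1$. Then $g^{-1}g'\in U_v(k)$ for all $v$, which gives $g=g'$.
\end{proof}

\subsection{Rank two}\label{sub:two}

\begin{prop}\label{prop:two}
If $G$ is of type $A_1\times A_1$, $A_2$ or $C_2$, then $D$ comes from an element of $G(k)$.
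\end{prop}

The first case is clear. In an irreducible root system of rank two, we number the simple roots such that $a_{21}=-1$ and $a_{12}=-d$. Put $c=\bar s_1\bar s_2$ and
\[
 X_{a,b}=D_1(c^a,c^b),\qquad Y_{a,b}=D_2(c^a,c^b)\qquad(a,b\in\Z).
\]
The relations \eqref{C2} become
\begin{equation}\label{eq:two}
\begin{aligned}
 Y_{a,b}&=X_{a,b}X_{a+1,b+1}-X_{a+1,b}X_{a,b+1},\\
 X_{a,b}^{\,d}&=Y_{a-1,b-1}Y_{a,b}-Y_{a,b-1}Y_{a-1,b}.
\end{aligned}
\end{equation}
Let $Z_{a,b}$ be the contiguous $3\times3$-minor of $X$ with centre $(a,b)$. By the Desnanot--Jacobi identity,
\begin{equation}\label{eq:DJ}
 X_{a,b}\,Z_{a,b}=X_{a,b}^{\,d}.
\end{equation}
Recall that $c^{h}=\bar w_0^2=(2\rho^\vee)(-1)$, where $h$ is the Coxeter number. This element is $1$ in $\SL_3$ and $G_2$, and it is $-1$ in $\Sp_4$.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $e_0$ be a highest weight vector of the standard representation and $e_a=c^ae_0$. Let $g$ be the endomorphism with $ge_b=x_b=\sum_{a\bmod h}X_{a,b}e_a$. Since $X$ determines $Y$, it suffices to show that $g\in G(k)$. Every $x_b$ has a unit coordinate.

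For $\SL_3$, we have $Z_{a,b}=\det g$, and \eqref{eq:DJ} gives $\det g=1$.

For $\Sp_4$, we normalize the symplectic form such that $\Omega(e_a,e_{a+1})=0$ and $\Omega(e_a,e_{a+2})=1$. The expression
\[
 [p,q,r]=\Omega(p,r)\,q-\Omega(p,q)\,r-\Omega(q,r)\,p
\]
is alternating and orthogonal to $p$, $q$ and $r$, and $[e_{a-1},e_a,e_{a+1}]=e_a$. Hence $[x_{b-1},x_b,x_{b+1}]$ has the coordinates $Z_{a,b}$. Put $r_b=[x_{b-1},x_b,x_{b+1}]-x_b$. By \eqref{eq:DJ}, the vectors $r_b$ and $x_b$ have disjoint supports. Moreover,
\begin{equation}\label{eq:orth}
 \Omega(r_b,x_b)=0\qquad\text{and}\qquad\Omega(r_b,x_{b\pm1})=-\Omega(x_b,x_{b\pm1}).
\end{equation}

We claim that $p=x_b$ and $q=x_{b+1}$ are orthogonal. Assume the contrary. If $p$ had at least three non-zero coordinates, then $r_b$ would have at most one. The first equation of \eqref{eq:orth} would give $r_b=0$, and the second would give $\Omega(p,q)=0$. The same applies to $q$. So both vectors have at most two non-zero coordinates. After a shift of the indices, $p_0q_2\neq0$.

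Put $y_a=Y_{a,b}=p_aq_{a+1}-p_{a+1}q_a$. One column of $\delta$ consists of the index pairs $(a',a)$ modulo $4$ with $a'\in\{a,a+1\}$ and $q_{a'}y_a\neq0$. Every non-zero coordinate of $q$ occurs in it. The same holds for $p$ in place of $q$. Since $q_2\neq0$, one of $y_1$ and $y_2$ is non-zero, and therefore one of $p_1,p_3,q_1,q_3$ is non-zero. By the symmetries $a\mapsto-a$ and $(p,q,a)\mapsto(q,p,a+2)$, we may assume that $q$ has support $\{1,2\}$. Then $y_0=p_0q_1\neq0$ and $y_2=-p_3q_2$.

If $p_3=0$, then $y_1\neq0$ and the column is $\{(1,0),(1,1),(2,1)\}$, which contradicts Corollary \ref{cor:col}. So $p$ has support $\{3,0\}$. Then $r_b$ and $q$ both lie in the isotropic plane spanned by $e_1$ and $e_2$, and \eqref{eq:orth} gives $\Omega(p,q)=0$. This proves the claim.

It follows that $[x_{b-1},x_b,x_{b+1}]=\Omega(x_{b-1},x_{b+1})\,x_b$. Comparing a unit coordinate of $x_b$ yields $\Omega(x_{b-1},x_{b+1})=1$. Thus $g$ is symplectic.
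\end{proof}

\subsection{Gluing the apartments}

From now on, let $n\geq3$. By Theorem \ref{thm:sc}, the local system $\cP$ has a global section $\Xi\mapsto(y_\Xi,y'_\Xi)$. Our aim is to show that all cosets $y_\Xi$ have a common element.

\begin{lemma}\label{lem:apt}
For every $u\in W$, let $C_u\subset G(k)$ be a left coset of $U_u^-(k)$. If the cosets of any two adjacent chambers meet, then $\bigcap_uC_u$ consists of one element.
\end{lemma}

\begin{proof}
Let $e=u_0,\dotsc,u_l=w_0$ be a minimal gallery, and assume that $a\in C_{u_0}\cap\dotsb\cap C_{u_j}$. Write $u_{j+1}=u_js_i$ and $\beta=u_j\alpha_i$. The group $U_{u_j}^-$ is the product of the root subgroup of $-\beta$ with $U^-_{u_j}\cap U^-_{u_{j+1}}$. Since $C_{u_j}$ meets $C_{u_{j+1}}$, some element $a\,x_{-\beta}(t)$ lies in $C_{u_{j+1}}$. It lies in the earlier cosets as well, because $\beta$ is positive on $u_0,\dotsc,u_j$.

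So all cosets along the gallery have a common element. It is the unique element of $C_e\cap C_{w_0}$, since $U^-\cap U$ is trivial. Every chamber lies on such a gallery.
\end{proof}

Applying this to $C_u=y_{\varphi_v(u)}$ gives an element $a_v\in G(k)$ such that
\[
 y_{\varphi_v(\sigma)}=a_vU_\sigma^-(k)\qquad\text{for all }\sigma\in\Sigma.
\]
To compare the $a_v$, we need a fact about roots. A root is \emph{small} if one of its coefficients with respect to the simple roots is zero. We use Bourbaki's numbering.

\begin{lemma}\label{lem:roots}
Let the root system be irreducible of rank at least $3$, and let $\alpha$ be a root. If the type is not $E_8$, then there is an index $i$ such that every root in $W\alpha$ is $W_\hi$-conjugate to a small root. In type $E_8$, this holds for $i=8$ and all roots except $\pm\omega_8$.
\end{lemma}

\begin{proof}
Two roots of the same length and with the same non-zero $\alpha_i$-coefficient are $W_\hi$-conjugate (see \cite[Lemma 1]{ABS}). So it suffices that the roots in question have $\alpha_i$-coefficient $0$ or $\pm1$, and that one of them with coefficient $1$ is small. This holds for the following choices.
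\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
 type & $A_n,D_n,E_6$ & $E_7$ & $E_8$ & $B_n$ long & $B_n$ short & $F_4$ short\\ \hline
 $i$ & $1$ & $7$ & $8$ & $1$ & $n$ & $1$\\
 small root & $\alpha_1$ & $\alpha_7$ & $\alpha_8$ & $\alpha_1$ & $\alpha_n$ & $\alpha_1+\alpha_2+\alpha_3$
\end{tabular}
\end{center}
A root is small if and only if its reflection lies in some $W_\hj$. So the assertion depends only on the Coxeter system. This settles $C_n$ and the long roots of $F_4$.
\end{proof}

\begin{prop}\label{prop:glue}
The element $a_v$ does not depend on $v$.
\end{prop}

\begin{proof}
Let $s=s_l$ be a simple reflection and $z=a_v^{-1}a_{vs}$. We show that $z=1$.

Choose $u_0$ opposite to $v$. Then $\varphi_v(u_0)$ and $\varphi_{vs}(u_0)$ are both contained in the element $(\{u_0,u_0s\},\{v,vs\})$ of $\cO$. Therefore $z\in U_{u_0}^-(k)$, and we can write $z=\prod x_\beta(z_\beta)$, where $\beta$ runs through the roots of $U_{u_0}^-$ in a fixed order.

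For $\gamma=u\omega_i$, let $P_\gamma\supset U_u^-$ be the parabolic subgroup that contains $T$ and has the roots $\beta$ with $\ip\beta\gamma\leq0$. We call $\gamma$ \emph{good} if $z\in P_\gamma(k)$. The intersection $U_{u_0}^-\cap P_\gamma$ is the product of the root subgroups that it contains. So if $\gamma$ is good, then $z_\beta=0$ whenever $\ip\beta\gamma>0$. It remains to find, for every root $\beta$, a good weight $\gamma$ with $\ip\beta\gamma>0$.

\emph{Step 1: the weight $\gamma=u\omega_i$ is good if $\delta(u,v)\alpha_l$ is $W_\hi$-conjugate to a small root.}
An opposite pair $(u',v')$ with $u'\omega_i=\gamma$ determines the coset $y_{(u',v')}P_\gamma(k)$. Two such pairs that lie in a common $\Xi\in\cO$ determine the same coset, since both cosets contain $y_\Xi$. We have to show that $\varphi_v(u)=(u,v_1)$ and $\varphi_{vs}(u)=(u,v_2)$ determine the same coset.

Put $w=\delta(u,v)$. If $\delta(u,vs)=ws$, then $v_1=v_2$. Otherwise, $v_1=vw^{-1}$ and $v_2=v_1\,wsw^{-1}$. By assumption, there are $w_1\in W_\hi$ and $j\in I$ such that $w_1^{-1}wsw^{-1}w_1\in W_\hj$. So $v_3=v_1w_1$ and $v_4=v_2w_1$ lie in the same coset of $W_\hj$. Put
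\[
 u_3=u\,\delta(u,v_3)\qquad\text{and}\qquad u_4=u_3\,\delta(u_3,v_4).
\]
By \eqref{eq:coset}, we have $\delta(u,v_3)\in W_\hi$ and $\delta(u_3,v_4)\in W_\hi\cap W_\hj$. Hence $u_3\omega_i=u_4\omega_i=\gamma$. In the sequence of opposite pairs
\[
 (u,v_1),\quad(u_3,v_3),\quad(u_4,v_4),\quad(u,v_2),
\]
consecutive members lie in a common element of $\cO$, of type $\hi$, $\hj$ and $\hi$, respectively. This proves Step 1.

\emph{Step 2: all types except $E_8$.}
If the root system is reducible, then all roots are small and all $\gamma$ are good. If it is irreducible, then Lemma \ref{lem:roots} provides an index $i$ such that all $\gamma\in W\omega_i$ are good. This orbit spans $E$ and has sum zero. In both cases, every root is positive on some good weight.

\emph{Step 3: type $E_8$.}
Here $W\omega_8$ is the set of roots. Assume that there is a root $\beta$ such that no root $\gamma$ with $\ip\beta\gamma>0$ is good. For every such $\gamma=u\omega_8$, Step 1 and Lemma \ref{lem:roots} give $\delta(u,v)\alpha_l=\pm\omega_8$. Fix $j\neq l$. Then
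\[
 F(\gamma,v\omega_j)=\ip{\omega_8}{\delta(u,v)\omega_j}=\pm\ip{\alpha_l}{\omega_j}=0.
\]
By Lemma \ref{lem:convex}, some $x\in M(v\omega_j)$ satisfies $\ip\beta x=0$ and $\ip\gamma x\leq0$ for all $56$ roots $\gamma$ with $\ip\gamma{\beta^\vee}=1$. These roots are permuted by $\gamma\mapsto\beta-\gamma$, so they are all orthogonal to $x$. They span $E$, so $x=0$. This contradicts $|x|=|\omega_j|$.
\end{proof}

\subsection{End of the proof}

By Proposition \ref{prop:glue} and \eqref{eq:cover}, there is an element $a\in G(k)$ that lies in all cosets $y_\Xi$. The transposed argument, with $U$ in place of $U^-$, yields an element $b$ that lies in all $y'_\Xi$. So $g=a^{-1}b$ realizes $D$ on every $\Xi\in\cO$. In particular, $g$ has the correct minors on the support of $\delta$. The following lemma takes care of the others.

\begin{lemma}\label{lem:pos}
If $g$ realizes $D$ on every $\Xi\in\cO$, then
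\[
 \bar u^{-1}g\bar v\ \in\ U^-(k)\,\overline{\delta(u,v)}\,B(k)\qquad\text{for all }u,v\in W.
\]
\end{lemma}

\begin{proof}
We use induction on the length of $w=\delta(u,v)$. If $w=e$, then all $\Delta_i(\bar u^{-1}g\bar v)$ are units, and the claim follows. Otherwise, write $w=s_iw'$ with $w'<w$, and put $u_1=us_i$ and $v_1=vw'^{-1}$. By \eqref{eq:peel},
\[
 \delta(u_1,v)=w',\qquad\delta(u_1,v_1)=e,\qquad\delta(u,v_1)=s_i.
\]
By induction, $\bar u_1^{-1}g\bar v=\nu\,\bar w'b_0$ with $\nu\in U^-(k)$ and $b_0\in B(k)$. Write $\bar w'b_0\bar w'^{-1}=\nu_1b_1$ with $\nu_1\in(U^-\cap\bar w'U\bar w'^{-1})(k)$ and $b_1\in B(k)$.

Let $\chi:U^-(k)\to k$ be the coordinate of the root $-\alpha_i$, which is a homomorphism. Since $w'^{-1}\alpha_i$ is positive, $\chi(\nu_1)=0$. Hence
\[
 \Delta_{u\omega_i,v_1\omega_i}(g)=\pm\Delta_i(\bar s_i^{-1}\nu\nu_1b_1)=\pm\chi(\nu)\,\omega_i(b_1).
\]
The pair $(u,v_1)$ lies in $(\{u,u_1\},\{v_1,v_1s_i\})\in\cO$, so this minor equals $D_{u\omega_i,v_1\omega_i}=0$. Thus $\chi(\nu)=0$, which means that conjugation by $\bar s_i$ keeps $\nu$ in $U^-(k)$. Therefore $\bar u^{-1}g\bar v\in U^-(k)\,\bar w\,B(k)$.
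\end{proof}

If $\delta(u,v)\notin W_\hi$, then Lemma \ref{lem:pos} gives $\Delta_{u\omega_i,v\omega_i}(g)=0$. So $g$ has the generalized minors $D$. Together with Corollary \ref{cor:unique} and Proposition \ref{prop:two}, this completes the proof of Theorem A.\qed

\section{Points over other coefficients}\label{sec:appl}

In this section, we prove Theorems B and C and record two further consequences of Theorem A.

\subsection{The Krasner hyperfield and the Weyl group}

\begin{proof}[Proof of Theorem B]
We prove (i). Let $\delta$ be a Coxeter bimatroid, and consider a relation \eqref{C} for the indicator function of its support. Put $s=s_i$ and $w=\delta(u,v)$, and let $K$ be the set of all $j\neq i$ with $a_{ji}=0$. The third term of \eqref{C} is non-zero if and only if $w\in W_K\times\{e,s\}$.

Assume that this is the case. Then $\delta$ takes values in $\{w',sw'\}$ on $\{u,us\}\times\{v,vs\}$, for some $w'\in W_K$. The zero entries of this block are those with the value $sw'$. By (B1) and (B2), no two of them lie in the same row or column. So one of the first two terms is non-zero.

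Conversely, assume that exactly one of the first two terms is non-zero. After relabelling the block, $w$ and $w_1=\delta(us,vs)$ lie in $W_\hi$, while $\delta(us,v)$ does not. Then $sw=\delta(us,v)=w_1s$. Applying $w^{-1}s=sw_1^{-1}$ to $\omega_i$ gives $w\alpha_i=\alpha_i$. Since $-\alpha_i$ is dominant for $W_\hi$, its stabilizer in $W_\hi$ is $W_K$. So the third term is non-zero. Thus no relation has exactly one non-zero term.

We prove (ii). One direction is Corollary \ref{cor:col}. For a simple reflection $t$, call a pair $(w,w')$ \emph{$t$-admissible} if $w'=tw$, or if $w'=w<tw$. Axiom (B1) says that the two values on a panel form such a pair.

Let $M$ be a Coxeter matroid. Let $m(u)\rho$ be the vertex whose normal cone contains $u$, and put $\delta_0(u)=u^{-1}m(u)$. For $t=s_i$, either $m(ut)=m(u)$, or $m(ut)=utu^{-1}m(u)$ and $\ip{u\alpha_i}{m(u)\rho}>0$. So $(\delta_0(u),\delta_0(ut))$ is $t$-admissible.

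The operators $w\triangleleft s=\min(w,ws)$ satisfy the braid relations. So we can define $\delta(u,v)=\delta_0(u)\triangleleft v$ by means of a reduced word for $v$. Then (B2) holds, and the column of $e$ is $M$. For (B1), we check that $\triangleleft\, s$ preserves $t$-admissibility. Let $w<tw$.
\begin{itemize}
 \item If $ws<w$, then $ws<tws<tw$. So $(w,tw)$ is sent to $(ws,tws)$, and $(w,w)$ is sent to $(ws,ws)$. Both images are admissible.
 \item If $ws>w$, then $(w,w)$ is fixed. The pair $(w,tw)$ is fixed unless $tws<tw$. In that case $tw=ws$, and its image is $(w,w)$.
\end{itemize}

We prove (iii). Rows and columns are non-empty, so there are at least $|W|$ opposite pairs. Equality holds if and only if all rows and columns are singletons. This means that $\tau_{u,v}$ depends neither on $u$ nor on $v$, i.e.\ that $\delta=\delta_w$ for some $w$. Every $\delta_w$ satisfies the axioms.

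We prove (iv). The elements of $\bar wT(k)$ have the bimatroid $\delta_w$. Conversely, a solution with this bimatroid comes from some $g\in G(k)$ by Theorem A. For $n\geq2$, Lemma \ref{lem:pos} for the pairs $(ww_0,e)$ and $(w,w_0)$ shows that $\bar w^{-1}g\in B(k)\cap B^-(k)=T(k)$. For $n\leq1$, the claim is clear.
\end{proof}

\subsection{Total unimodularity}

\begin{proof}[Proof of Theorem C]
Reduction of coefficients shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). Since $\delta$ is realizable over $\F_2$, every relation \eqref{C} has either no or exactly two non-zero terms. Let $D$ be a solution with bimatroid $\delta$ over a field $k$ in which $-1$ is not a square. There is a homomorphism $\chi:k^\times\to\{\pm1\}$ with $\chi(-1)=-1$, and we put $\chi(0)=0$. Every non-trivial relation for $D$ states that two monomials agree up to a given sign, so it also holds for $\chi(D)$. Thus $\chi(D)\in\bG(\Z)$, and Theorem A yields (iii).

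For the last claim, let $\zeta=e^{\pi i/3}$. The reductions of $\Z[\zeta]$ to $\F_3$ and $\F_4$ prove one direction. They also identify the group of sixth roots of unity with $\F_3^\times\times\F_4^\times$. So two solutions with bimatroid $\delta$ over $\F_3$ and $\F_4$ combine to a family $D$ of sixth roots of unity and zeros.

Write a relation \eqref{C} as a sum of three signed terms. If two of them are non-zero, then their ratio is $-1$ in both fields, and hence in $\Z[\zeta]$. If all three are non-zero, then they are equal in $\F_3$ and distinct in $\F_4$. So they form a coset of the third roots of unity and have sum zero. Thus $D\in\bG(\Z[\zeta])$, and Theorem A applies.
\end{proof}

\subsection{Strata and positivity}

For a Coxeter bimatroid $\delta$, let $G_\delta\subset G$ be the locally closed subscheme on which the minors in the support of $\delta$ are invertible and all others vanish. These subschemes partition $G$.

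\begin{cor}
Assume that $G$ has no factor of type $G_2$.
\begin{enumerate}[\rm(i)]
 \item The coordinate ring of $G_\delta$ is the quotient of the Laurent polynomial ring over $\Z$ on the support of $\delta$ by the relations \eqref{C}, in which all other variables are set to zero.
 \item The solutions with entries in the semifield $\R_{\geq0}$ are the elements of Lusztig's totally non-negative monoid.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem A, both rings in (i) represent the same functor. Part (ii) follows because an element of $G(\R)$ is totally non-negative if and only if all its generalized minors are non-negative (see \cite[Thm.\ 3.1]{FZ00}).
\end{proof}

\appendix
\section{Examples}\label{app}

\subsection{The support condition}

Take the minors of the identity matrix in $\SL_6$, and replace the value of $\Delta_{123,456}$ by $1$. Wherever this variable occurs in \eqref{C}, it is multiplied by a different non-principal minor, which is zero. So all relations still hold. But the family does not come from a matrix, since its $1\times1$-minors are those of the identity. Thus the support condition cannot be omitted.

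\subsection{Type $G_2$}

We use the notation of Section \ref{sub:two} with $d=3$. The matrices $X$ and $Y$ have period $6$ in both indices, and the relations are \eqref{eq:two}. For the generalized minors themselves, we can cancel a factor in \eqref{eq:DJ}, since $\Z[G]$ is a domain. So every element of $G_2$ satisfies $Z_{a,b}=X_{a,b}^2$.

Let $k$ be a field of characteristic different from $2$, and put
\[
 (X_{a,b},\,Y_{a,b})=\begin{cases}(0,\,-\tfrac14)&\text{if }a\equiv b\pmod 3,\\[2pt] (\tfrac12,\,\tfrac14)&\text{otherwise.}\end{cases}
\]
The first relation of \eqref{eq:two} reads $-\frac14=0-\frac14$ or $\frac14=\frac14-0$. The second reads $0=\frac1{16}-\frac1{16}$ or $\frac18=\frac1{16}+\frac1{16}$.

Put $\delta(u,v)=s_1$ if $D_{u\omega_1,v\omega_1}=0$, and $\delta(u,v)=e$ otherwise. No two zeros of $X$ are adjacent in a row or column, so $\delta$ is a Coxeter bimatroid with the correct support. Hence $(X,Y)$ is a solution. However, $Z_{0,0}=\frac14$ while $X_{0,0}=0$. So this solution does not come from $G_2(k)$.

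Nevertheless, $G_2$ has a three-term model. Let $\theta$ be the pinned automorphism of order $3$ of $\Spin_8$. For every field $k$, its fixed points in $\Spin_8(k)$ form the group $G_2(k)$. Since $\theta$ preserves the pinning, $\Delta_{\theta\gamma,\theta\gamma'}(\theta g)=\Delta_{\gamma,\gamma'}(g)$. By Theorem A for type $D_4$, the group $G_2(k)$ is therefore the set of solutions of type $D_4$ with $D_{\theta\gamma,\theta\gamma'}=D_{\gamma,\gamma'}$.

\end{document}
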